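\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,bbm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{assumption}{Assumptions}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\wsto}{\overset{\ast}{\rightharpoonup}}

\title[A short proof of the spatially-extended mean-field limit]
{Sorting neurons by their inputs: A short proof of the spatially-extended
mean-field limit of dense integrate-and-fire networks}
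\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jabin, Schmutz and Zhou proved that networks of stochastic integrate-and-fire
neurons with arbitrary synaptic weights of order $1/N$ converge, after
re-ordering the neurons and passing to a subsequence, to a spatially-extended
mean-field partial differential equation (PDE). We give a short, self-contained
proof of this theorem. A coupling shows that the law of a neuron is
asymptotically determined by its initial law and its mean integrated input. This
pair lies in a fixed compact set, so the neurons can be sorted to make their laws
converge pointwise in the spatial variable. A weak-* limit of the weights then
identifies the PDE. The proof uses no graphon theory and no well-posedness or
stability theory for the nonlinear equation. It also allows unbounded Lipschitz
drifts and initial laws that are merely tight.
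\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General motivation}
Population equations with a spatial variable have long served as models of
cortical activity \cite{WC,Ger}. The variable is usually part of the model:
neurons have positions, and the synaptic weights depend on these positions.
Jabin, Schmutz and Zhou \cite{JSZ} showed that no such structure needs to be
assumed. If the weights are of order $1/N$, then a subsequence of the networks is
described by a PDE with a spatial variable $\xi\in[0,1]$.

Their proof orders the neurons so that the weight matrices converge as graphons,
and then carries this convergence along the dynamics. The initial data converge
only weakly in $\xi$ under that ordering, and the second step is long. It involves
a metric adapted to the limit kernel, regularity estimates for a dual equation,
and a mollification of the noise.

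The purpose of this paper is to show that a different ordering removes the
difficulty. We sort the neurons by their initial law and by the mean input they
receive. Their laws then converge at every $\xi$. Since the input is bilinear in
the weights and the firing rates, weak-* convergence of the weights is enough to
pass to the limit.

\subsection{Model: Networks with arbitrary bounded weights}
The membrane potentials of a network of $N$ neurons solve, for $1\le i\le N$,
\begin{equation}\label{eq:system}
\begin{aligned}
\rd\bX^{i;N}(t)&=b(\bX^{i;N}(t))\,\rd t
 +\frac1N\sum_{j=1}^N w^N_{i,j}\,\rd\bZ^{j;N}(t)-\bX^{i;N}(t-)\,\rd\bZ^{i;N}(t),\\
\bZ^{i;N}(t)&=\int_{(0,t]\times\R_+}\one_{\{z\le f(\bX^{i;N}(s-))\}}\,
 \bPi^{i;N}(\rd s,\rd z),\qquad \bX^{i;N}(0)=\bX^{i;N}_0 .
\end{aligned}
\end{equation}
The weights are deterministic, with $w^N_{i,i}=0$. The Poisson random measures
$\bPi^{1;N},\dots,\bPi^{N;N}$ have intensity $\rd s\,\rd z$ and are independent of
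each other and of the initial data. Thus neuron $j$ spikes at rate
$f(\bX^{j;N})$, and a spike resets its potential to $0$ and shifts that of neuron
$i$ by $w^N_{i,j}/N$. All networks are defined on one probability space, with
arbitrary dependence between different values of $N$.

\begin{assumption}\label{ass}
There is a constant $\Lambda\ge1$ such that $b:\R\to\R$ and $f:\R\to[0,\Lambda]$
are $\Lambda$-Lipschitz and $|w^N_{i,j}|\le\Lambda$ for all $i,j,N$. For each $N$,
the variables $\bX^{1;N}_0,\dots,\bX^{N;N}_0$ are independent. The family of laws
$\{\Law(\bX^{i;N}_0)\}_{i,N}$ is tight.
\end{assumption}

These conditions follow from those of \cite[Theorem~1]{JSZ}, where
$b,f\in C^1_b(\R)$ and the initial data have uniformly bounded second moments.
They also cover the leaky drift $b(x)=-x$. Only atoms with $z\le\Lambda$ can cause
a spike, and there are finitely many in bounded time. Solving an ODE from each of
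them to the next gives the unique solution of \eqref{eq:system}.

\subsection{Main result: The spatially-extended mean-field limit}
As in \cite{JSZ}, an \emph{almost everywhere partition} is a family of $N$ sets
$E^{i;N}\subset[0,1]$, each of Lebesgue measure $1/N$, that cover $[0,1]$ up to a
null set. It defines the \emph{extended empirical measure} and the step kernel
\[
\bm\mu^N(t,\xi,\rd x)=\sum_{i=1}^N\one_{E^{i;N}}(\xi)\,\delta_{\bX^{i;N}(t)}(\rd x),
\qquad
w^N(\xi,\zeta)=\sum_{i,j=1}^N w^N_{i,j}\one_{E^{i;N}}(\xi)\one_{E^{j;N}}(\zeta).
\]
The limit equation, with kernel $w\in L^\infty([0,1]^2)$ and initial datum
$\mu_0$, is
\begin{equation}\label{eq:PDE}
\begin{gathered}
\partial_t\mu+\partial_x\big[(b(x)+h(t,\xi))\mu\big]+f(x)\mu-r(t,\xi)\delta_0=0,\\
r(t,\xi)=\int_\R f(x)\,\mu(t,\xi,\rd x),\qquad
h(t,\xi)=\int_0^1 w(\xi,\zeta)\,r(t,\zeta)\,\rd\zeta .
\end{gathered}
\end{equation}

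\begin{definition}
A measurable family $\mu(t,\xi)$, $t\ge0$, $\xi\in[0,1]$, of probability measures
on $\R$ solves \eqref{eq:PDE} \emph{in the sense of characteristics} if the
following holds for a.e.\ $\xi$. Let $\Psi_{s,t}$ be the flow of
$\dot x=b(x)+h(t,\xi)$. For all $t\ge0$ and $\phi\in C_b(\R)$,
\begin{equation}\label{eq:Duhamel}
\begin{gathered}
\int_\R\phi(x)\,\mu(t,\xi,\rd x)=\int_\R g(0,x)\,\mu_0(\xi,\rd x)
 +\int_0^t r(s,\xi)\,g(s,0)\,\rd s,\\
\text{where}\quad
g(s,x)=\phi(\Psi_{s,t}(x))\exp\Big(-\int_s^t f(\Psi_{s,u}(x))\,\rd u\Big).
\end{gathered}
\end{equation}
\end{definition}

This is Duhamel's formula for \eqref{eq:PDE}.\footnote{The formula displayed in
\cite[Section~3.1]{JSZ} shows only the transport part. The loss and reset terms of
\eqref{eq:PDE} must be included, as they are here.} Such a solution belongs to
$L^\infty([0,t_*]\times[0,1];\mathcal M(\R))$ for every $t_*>0$.

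\subsubsection*{General notations}
Random objects are printed in bold, and $\langle\rho,\phi\rangle=\int\phi\,\rd\rho$.
We regard $\mu(t)$ as the measure $\mu(t,\xi,\rd x)\,\rd\xi$ on $[0,1]\times\R$.
The space $\mathcal P(\R)$ of probability measures carries the narrow topology. Put
\[
d(x,y)=\min(|x-y|,1),\qquad
\cD=\{\phi:\R\to\R\ :\ |\phi(x)-\phi(y)|\le d(x,y)\text{ for all }x,y\}.
\]
The multiples of elements of $\cD$ are the bounded Lipschitz functions, so narrow
convergence can be tested on $\cD$. Note that $f/\Lambda\in\cD$. The letter $C$
denotes constants depending only on $\Lambda$ and the time horizon $t_*$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass}, there exist a subsequence of network sizes, almost
everywhere partitions $\{E^{i;N}\}_{i=1}^N$ made of intervals, a kernel
$w\in L^\infty([0,1]^2)$, and a solution $\mu$ of \eqref{eq:PDE} in the sense of
characteristics with the following properties. Along the subsequence,
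$w^N\wsto w$ in $L^\infty([0,1]^2)$ and, almost surely,
\begin{equation}\label{eq:main}
\sup_{t\le t_*}\big|\langle\bm\mu^N(t)-\mu(t),\varphi\rangle\big|\to0
\qquad\text{for all }t_*>0\text{ and }\varphi\in C_c([0,1]\times\R).
\end{equation}
In particular, almost surely, $\bm\mu^N(t)\wsto\mu(t)$ in
$\mathcal M([0,1]\times\R)$ for every $t\ge0$.
\end{theorem}

Theorem~\ref{thm:main} contains \cite[Theorem~1]{JSZ}. The kernel constructed in
\cite{JSZ} is moreover a limit of $w^N$ in cut norm. Our argument does not need
this property, but Appendix~\ref{app} shows that it can be had as well. We also
recover the result on individual trajectories \cite[Corollary~1]{JSZ}.

\begin{corollary}\label{cor}
For the objects constructed in the proof of Theorem~\ref{thm:main}, let
$\widetilde{\bX}^{i;N}$ solve the $i$-th equation of \eqref{eq:system}, with the
same initial value and Poisson measure, after the sum over $j$ is replaced by the
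averaged mean-field input $\big(N\int_{E^{i;N}}h(t,\xi)\,\rd\xi\big)\rd t$. Then,
along the subsequence and for every $t_*>0$,
\[
\frac1N\sum_{i=1}^N\E\sup_{t\le t_*}
d\big(\bX^{i;N}(t),\widetilde{\bX}^{i;N}(t)\big)\to0 .
\]
\end{corollary}

\subsection{Previous works}
The limit of homogeneous networks of this type was established in \cite{DGLP,FL}.
For heterogeneous systems, a common route is to start from a limit of the graphs
and prove that the dynamics is stable with respect to it. Examples are \cite{BCW}
for diffusions, \cite{Aga} for Hawkes processes, and \cite{JSZ}, which relies on
the compactness of the space of graphons \cite{LS}. A second route goes through a
hierarchy of observables indexed by trees. It was introduced in \cite{JPS},
applied to integrate-and-fire neurons with diffusion in \cite{JZ}, and developed
further in \cite{Zhou,GR}. It reaches sparser networks than those considered here.

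Our proof draws on three earlier sources. (I) From \cite{JSZ} we take the problem,
the use of the time-integrated input as a basic variable, and the martingale bound
on its fluctuations. No result of that paper is used. In particular, we bypass its
intermediate stability theorem for prescribed partitions \cite[Theorem~2]{JSZ}.
(II) The comparison with independent neurons is the classical synchronous coupling
\cite{Szn}, used for this neuron model in \cite{FL} and for non-exchangeable
systems in \cite{JPS}. Controlling the probability that two coupled spike trains
differ is also standard; see \cite{Che}. (III) The closest precedent for our
compactness step is \cite[Theorem~5.1]{JPS}. There, the labels are rearranged so
that a countable family of functions associated with trees converges strongly, and
the kernel is obtained as a weak-* limit. The dynamics is then recovered from a
stability estimate for the hierarchy. What we add is to rearrange according to the
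mean inputs of the solution itself, so that neither a hierarchy nor a stability
estimate for the nonlinear equation is needed.

\section{Preliminaries}

\subsection{One neuron with a given input}
Let $\bPi$ be a Poisson random measure with intensity $\rd s\,\rd z$ relative to
some filtration, and let $\bH$ be an adapted c\`adl\`ag process with $\bH(0)=0$.
The \emph{neuron with input $\bH$} and initial value $\bX_0$ is the solution of
\begin{equation}\label{eq:one}
\begin{aligned}
\bX(t)&=\bX_0+\int_0^t b(\bX(s))\,\rd s+\bH(t)-\int_{(0,t]}\bX(s-)\,\rd\bZ(s),\\
\bZ(t)&=\int_{(0,t]\times\R_+}\one_{\{z\le f(\bX(s-))\}}\,\bPi(\rd s,\rd z).
\end{aligned}
\end{equation}
It is again constructed from one atom to the next. We will use the compensation
formula: a nonnegative or bounded predictable process has the same expected
integral against $\rd\bZ(s)$ as against $f(\bX(s))\,\rd s$ on $[0,t]$, and likewise
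for $\bPi$ and $\rd s\,\rd z$ with nonnegative integrands.

\begin{lemma}\label{lem:one}
Let $\bX,\bX'$ be neurons driven by the same $\bPi$, with inputs $\bH,\bH'$, and
put $\bm\Delta=|\bX_0-\bX_0'|+2\sup_{s\le t}|\bH(s)-\bH'(s)|$. Then
\[
\E\sup_{s\le t}d(\bX(s),\bX'(s))\le(1+\Lambda t)\,e^{\Lambda t}\,\E\bm\Delta .
\]
\end{lemma}

\begin{proof}
Let $\bm\tau$ be the first time at which exactly one of the two neurons spikes.
Take $s\le t$ with $s<\bm\tau$. The neurons have the same spike times in $[0,s]$.
If there is one, and $\bm\sigma$ is the last, then
\[
\bX(s)=\bH(s)-\bH(\bm\sigma-)+\int_{\bm\sigma}^s b(\bX(u))\,\rd u ,
\]
and similarly for $\bX'$. If there is none, the last integral in the first line of
\eqref{eq:one} vanishes. In both cases
$|\bX(s)-\bX'(s)|\le\bm\Delta+\Lambda\int_0^s|\bX(u)-\bX'(u)|\,\rd u$. By
Gronwall's lemma,
\[
|\bX(s)-\bX'(s)|\le e^{\Lambda t}\bm\Delta\qquad\text{for }s\le t,\ s<\bm\tau .
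\]
Next, $\one_{\{\bm\tau\le t\}}$ counts the atoms $(s,z)$ of $\bPi$ with
$s\le t\wedge\bm\tau$ and $z$ between $f(\bX(s-))$ and $f(\bX'(s-))$. By the
compensation formula,
\[
\mathbb P(\bm\tau\le t)
=\E\int_0^{t\wedge\bm\tau}|f(\bX(s))-f(\bX'(s))|\,\rd s
\le\Lambda t\,e^{\Lambda t}\,\E\bm\Delta .
\]
Finally,
$\sup_{s\le t}d(\bX(s),\bX'(s))\le e^{\Lambda t}\bm\Delta+\one_{\{\bm\tau\le t\}}$.
\end{proof}

For $\nu\in\mathcal P(\R)$ and a deterministic continuous input $H$, let
$S_t(\nu,H)$ be the law at time $t$ of the neuron with initial law $\nu$ and input
$H$.

\begin{lemma}\label{lem:S}
\textup{(i)} If $\nu_n\to\nu$ and $H_n\to H$ locally uniformly, then
$S_t(\nu_n,H_n)\to S_t(\nu,H)$.

\textup{(ii)} Let $H(t)=\int_0^t h(s)\,\rd s$ with $h$ bounded and measurable. Then
$t\mapsto S_t(\nu,H)$ satisfies \eqref{eq:Duhamel}, with $\xi$ omitted,
$\mu_0=\nu$ and $r(s)=\langle S_s(\nu,H),f\rangle$.
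\end{lemma}

\begin{proof}
(i) For $\phi\in\cD$, put $p_H(x)=\langle S_t(\delta_x,H),\phi\rangle$. By
Lemma~\ref{lem:one}, $p_H$ is bounded and Lipschitz, and $p_{H_n}\to p_H$
uniformly. Hence
$\langle S_t(\nu_n,H_n),\phi\rangle=\langle\nu_n,p_{H_n}\rangle
\to\langle\nu,p_H\rangle=\langle S_t(\nu,H),\phi\rangle$.

(ii) Between spikes, $\bX$ follows the flow $\Psi$, so the definition of $g$ gives
$\frac{\rd}{\rd s}g(s,\bX(s))=f(\bX(s))\,g(s,\bX(s))$. At a spike, $\bX$ jumps to
$0$. Therefore
\[
\phi(\bX(t))=g(0,\bX_0)+\int_0^t f(\bX(s))\,g(s,\bX(s))\,\rd s
+\int_{(0,t]}\big[g(s,0)-g(s,\bX(s-))\big]\,\rd\bZ(s).
\]
Take expectations and use the compensation formula. The terms containing
$g(s,\bX(s))$ cancel, and what remains is \eqref{eq:Duhamel}.
\end{proof}

Expanding $\phi(\bX(t))$ in the same way for $\phi\in C^1_c(\R)$ shows that the
first line of \eqref{eq:PDE} also holds in the sense of distributions.

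\subsection{Sorting points of a compact space}
The next lemma is a form of Skorokhod's representation theorem, and its proof is
the standard reduction to quantile functions (compare \cite[Section~8.5]{Bog}). We
use two classical facts. Every nonempty compact metric space is a continuous image
of the Cantor set $\mathcal C\subset[0,1]$ (Alexandroff--Hausdorff; see
\cite{Ben}). Every uniformly bounded sequence of non-decreasing functions on an
interval has a subsequence that converges at every point (Helly).

\begin{lemma}\label{lem:sort}
Let $K$ be a compact metric space, and let
$\theta^{1;N},\dots,\theta^{N;N}\in K$ be given for infinitely many $N$. The
intervals $[\frac{k-1}N,\frac kN)$, $1\le k\le N$, can be labelled
$E^{1;N},\dots,E^{N;N}$ so that the step functions $\theta^N$, equal to
$\theta^{i;N}$ on $E^{i;N}$, converge at every point of $[0,1)$ along a
subsequence.
\end{lemma}

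\begin{proof}
Let $\pi:\mathcal C\to K$ be continuous and onto, and choose
$c^{i;N}\in\pi^{-1}(\theta^{i;N})$. Label the intervals so that the step function
$c^N$, equal to $c^{i;N}$ on $E^{i;N}$, is non-decreasing. By Helly's theorem, a
subsequence converges pointwise to a function $c$, which takes values in the closed
set $\mathcal C$. Then $\theta^N=\pi\circ c^N\to\pi\circ c$ pointwise.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Replacing the inputs by their means}
In this subsection $N$ is fixed, and we omit it from the superscripts. By
\eqref{eq:system}, $\bX^i$ is the neuron with input
$\bH^i=\frac1N\sum_j w_{i,j}\bZ^j$. The mean of this input is
\begin{equation}\label{eq:mean}
\bar H^i(t)=\E\bH^i(t)=\frac1N\sum_{j=1}^N w_{i,j}\int_0^t\E f(\bX^j(s))\,\rd s ,
\end{equation}
a Lipschitz function with constant at most $\Lambda^2$. Let $\bar{\bX}^i$ be the
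neuron with input $\bar H^i$, initial value $\bX^i_0$ and Poisson measure $\bPi^i$.
It is a function of $(\bX^i_0,\bPi^i)$ alone, so $\bar{\bX}^1,\dots,\bar{\bX}^N$
are independent. No fixed point has to be found, because \eqref{eq:mean} refers to
the original network.

\begin{proposition}\label{prop:coupling}
For all $i$, all $t\le t_*$ and all $\phi_1,\dots,\phi_N\in\cD$,
\begin{align}
\E\sup_{s\le t_*}d(\bX^i(s),\bar{\bX}^i(s))&\le CN^{-1/2},\label{eq:coupling}\\
\E\Big|\frac1N\sum_{j=1}^N\big(\phi_j(\bX^j(t))-\E\phi_j(\bX^j(t))\big)\Big|
&\le CN^{-1/2}.\label{eq:LLN}
\end{align}
\end{proposition}

\begin{proof}
Put $D(t)=\max_i\E\sup_{s\le t}d(\bX^i(s),\bar{\bX}^i(s))\le1$. Replacing each
$\bX^j$ by $\bar{\bX}^j$ changes the left side of \eqref{eq:LLN} by at most
$2D(t)$. After this replacement the summands are independent, centered and bounded
by $1$. Hence
\begin{equation}\label{eq:star}
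\E\Big|\frac1N\sum_{j=1}^N\big(\phi_j(\bX^j(t))-\E\phi_j(\bX^j(t))\big)\Big|
\le2D(t)+N^{-1/2}.
\end{equation}
Now write
\[
\bH^i(t)-\bar H^i(t)=\bm M^i(t)
+\int_0^t\frac1N\sum_{j=1}^N w_{i,j}\big(f(\bX^j(s))-\E f(\bX^j(s))\big)\,\rd s ,
\]
where $\bm M^i(t)=\frac1N\sum_jw_{i,j}\big(\bZ^j(t)-\int_0^tf(\bX^j(s))\,\rd s\big)$.
The $N$ martingales in this sum are orthogonal, since the $\bPi^j$ are independent.
Thus $\E\bm M^i(t)^2\le\Lambda^3t/N$. Apply Doob's inequality to $\bm M^i$, and
apply \eqref{eq:star} with $\phi_j=w_{i,j}f/\Lambda^2$ to the integrand. This gives
\[
\E\sup_{s\le t}|\bH^i(s)-\bar H^i(s)|
\le2\sqrt{\Lambda^3t/N}+\Lambda^2\int_0^t\big(2D(s)+N^{-1/2}\big)\,\rd s .
\]
By Lemma~\ref{lem:one}, $D(t)\le CN^{-1/2}+C\int_0^tD(s)\,\rd s$ for $t\le t_*$.
Gronwall's lemma yields \eqref{eq:coupling}, and then \eqref{eq:star} yields
\eqref{eq:LLN}.
\end{proof}

\subsection{Constructing the limit}\label{sec:limit}
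Define the \emph{type} of neuron $i$ as
\[
\theta^{i;N}=\big(\Law(\bX^{i;N}_0),\,\bar H^{i;N}\big)\in K=K_0\times K_1 .
\]
Here $K_0$ is the closure in $\mathcal P(\R)$ of the family of initial laws, and
$K_1$ is the set of functions on $\R_+$ that vanish at $0$ and have Lipschitz
constant at most $\Lambda^2$, with the topology of locally uniform convergence.
Both are compact and metrizable, by the theorems of Prokhorov and Arzel\`a--Ascoli.

Lemma~\ref{lem:sort} provides deterministic partitions $\{E^{i;N}\}_{i=1}^N$ and a
subsequence along which the step functions
$\theta^N(\xi)=(\nu^N(\xi),\bar H^N(\cdot,\xi))$ converge:
\begin{equation}\label{eq:types}
\big(\nu^N(\xi),\bar H^N(\cdot,\xi)\big)\to\big(\mu_0(\xi),H(\cdot,\xi)\big)
\quad\text{in }K,\quad\text{for every }\xi\in[0,1).
\end{equation}
The kernels $w^N$ are bounded by $\Lambda$. By the Banach--Alaoglu theorem and a
further extraction, we may assume that
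\begin{equation}\label{eq:sub}
w^N\wsto w\ \text{ in }L^\infty([0,1]^2),\qquad\sum_NN^{-1/2}<\infty .
\end{equation}
From now on $N$ runs through this subsequence. Define
\[
\mu(t,\xi)=S_t\big(\mu_0(\xi),H(\cdot,\xi)\big).
\]

Let $m^N(t,\xi)=\Law(\bX^{i;N}(t))$ for $\xi\in E^{i;N}$, so that
$m^N=\E\bm\mu^N$. For such $\xi$, the law of $\bar{\bX}^{i;N}(t)$ is
$S_t(\theta^N(\xi))$. By \eqref{eq:coupling},
$|\langle m^N(t,\xi)-S_t(\theta^N(\xi)),\phi\rangle|\le CN^{-1/2}$ for $\phi\in\cD$
and $t\le t_*$. Together with \eqref{eq:types} and Lemma~\ref{lem:S}(i), this gives
\begin{equation}\label{eq:laws}
m^N(t,\xi)\to\mu(t,\xi)\qquad\text{for every }t\ge0\text{ and }\xi\in[0,1).
\end{equation}
In particular, $\mu$ is measurable in $(t,\xi)$. Define $r$ and $h$ from $\mu$ and
$w$ by the second line of \eqref{eq:PDE}.

\begin{proposition}\label{prop:limit}
For a.e.\ $\xi$, we have $H(t,\xi)=\int_0^th(s,\xi)\,\rd s$ for all $t\ge0$.
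Consequently, $\mu$ solves \eqref{eq:PDE} in the sense of characteristics.
\end{proposition}

\begin{proof}
Fix $t$ and put $R^N(\zeta)=\int_0^t\langle m^N(s,\zeta),f\rangle\,\rd s$. By
\eqref{eq:laws}, $R^N$ converges pointwise and boundedly to
$R(\zeta)=\int_0^tr(s,\zeta)\,\rd s$. For $\psi\in L^\infty([0,1])$, the identity
\eqref{eq:mean} gives
\[
\int_0^1\psi(\xi)\bar H^N(t,\xi)\,\rd\xi
=\int_{[0,1]^2}w^N(\xi,\zeta)\,\psi(\xi)R^N(\zeta)\,\rd\xi\,\rd\zeta .
\]
The left side converges to $\int_0^1\psi(\xi)H(t,\xi)\,\rd\xi$, by \eqref{eq:types}
and dominated convergence. On the right, $w^N\wsto w$ in $L^\infty$, while
$\psi(\xi)R^N(\zeta)\to\psi(\xi)R(\zeta)$ strongly in $L^1([0,1]^2)$. Since $\psi$
is arbitrary,
\[
H(t,\xi)=\int_0^1w(\xi,\zeta)R(\zeta)\,\rd\zeta=\int_0^th(s,\xi)\,\rd s
\qquad\text{for a.e. }\xi .
\]
Both ends of this equality are continuous in $t$, so the null set can be chosen
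independently of $t$. Lemma~\ref{lem:S}(ii) now gives \eqref{eq:Duhamel}.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove \eqref{eq:main}. Since $\bm\mu^N(t)$ and $\mu(t)$ are
probability measures, it suffices to treat a countable family of functions
$\varphi\in C^1_c([0,1]\times\R)$ that is dense in $C_c$ for the uniform norm. Fix
one of them, scaled so that $\varphi(\xi,\cdot)\in\cD$ for all $\xi$. Then
\[
\bm A^N(t):=\langle\bm\mu^N(t),\varphi\rangle=\frac1N\sum_{i=1}^N\phi_i(\bX^{i;N}(t)),
\qquad\phi_i=N\int_{E^{i;N}}\varphi(\xi,\cdot)\,\rd\xi\in\cD .
\]
By \eqref{eq:LLN} and \eqref{eq:sub},
$\sum_N\E|\bm A^N(t)-\E\bm A^N(t)|<\infty$. By \eqref{eq:laws} and dominated
convergence, $\E\bm A^N(t)\to A(t):=\langle\mu(t),\varphi\rangle$. Hence
$\bm A^N(t)\to A(t)$ almost surely, for each $t$. This is already the convergence
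stated in \cite[Theorem~1]{JSZ}.

For uniformity in time, put
$\bm Q^N(t)=\frac1N\sum_j\bPi^{j;N}([0,t]\times[0,\Lambda])$. It has mean
$\Lambda t$ and variance $\Lambda t/N$, so \eqref{eq:sub} also gives
$\bm Q^N(t)\to\Lambda t$ almost surely, for each $t$. Between spikes, the
derivative of $\bm A^N$ is bounded by $\|b\,\partial_x\varphi\|_\infty$, and a
spike changes $\bm A^N$ by at most $(1+\Lambda)/N$. Thus, for some constant
$c_\varphi$,
\[
|\bm A^N(t)-\bm A^N(s)|\le c_\varphi\big(t-s+\bm Q^N(t)-\bm Q^N(s)\big),
\qquad s\le t .
\]
Taking expectations and limits gives $|A(t)-A(s)|\le c_\varphi(1+\Lambda)(t-s)$.
Almost surely, $\bm A^N$ and $\bm Q^N$ converge at all rational times. On this
event, comparison with a grid of rational mesh $\varepsilon$ gives
$\limsup_N\sup_{t\le t_*}|\bm A^N(t)-A(t)|\le2c_\varphi(1+\Lambda)\varepsilon$ for
every $t_*$. Let $\varepsilon\to0$.
\end{proof}

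\begin{proof}[Proof of Corollary~\ref{cor}]
By Proposition~\ref{prop:limit}, the input of $\widetilde{\bX}^{i;N}$ is
$N\int_{E^{i;N}}H(\cdot,\xi)\,\rd\xi$. Lemma~\ref{lem:one} therefore gives
\[
\frac1N\sum_{i=1}^N\E\sup_{t\le t_*}
d\big(\bar{\bX}^{i;N}(t),\widetilde{\bX}^{i;N}(t)\big)
\le C\int_0^1\sup_{t\le t_*}|\bar H^N(t,\xi)-H(t,\xi)|\,\rd\xi .
\]
The right side tends to $0$ by \eqref{eq:types} and dominated convergence. Add
\eqref{eq:coupling} to conclude.
\end{proof}

\appendix
\section{Convergence of the weights in cut norm}\label{app}

This appendix is not used above. It shows that the kernel in
Theorem~\ref{thm:main} can be taken to be a graphon limit of the weights, by
recording more information in the types. The use of a spectral decomposition to
obtain such limits goes back to Szegedy \cite{Sze}. We identify kernels with their
integral operators, and recall that the cut norm is bounded by the
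$L^\infty\to L^1$ norm.

\begin{proposition}
The subsequence and the partitions in Theorem~\ref{thm:main} and
Corollary~\ref{cor} can be chosen so that, in addition,
$\|w^N-w\|_{L^\infty\to L^1}\le\|w^N-w\|_{L^2\to L^2}\to0$.
\end{proposition}

\begin{proof}
Take a singular value decomposition
$w^N_{i,j}=\sum_{k=1}^Ns^N_k\,u^N_k(i)\,v^N_k(j)$, where
$s^N_1\ge s^N_2\ge\dots\ge0$ and each of the families $(u^N_k)_k$, $(v^N_k)_k$ is
orthonormal for the uniform probability on $\{1,\dots,N\}$. Set all three factors
to $0$ for $k>N$. Since $\sum_k(s^N_k)^2\le\Lambda^2$, we have
$s^N_k\le\Lambda/\sqrt k$. Since $s^N_ku^N_k(i)=\frac1N\sum_jw^N_{i,j}v^N_k(j)$, we
have $|s^N_ku^N_k|\le\Lambda$, and likewise $|s^N_kv^N_k|\le\Lambda$.

Append to the type of neuron $i$ the sequence
$\big(s^N_k,\,s^N_ku^N_k(i),\,s^N_kv^N_k(i)\big)_{k\ge1}$. It lies in the compact
metrizable space $([-\Lambda,\Lambda]^3)^{\mathbb N}$, so the proof in
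Section~\ref{sec:proof} is unchanged. View $u^N_k$ and $v^N_k$ as step functions on
the resulting partition. For each $k$, the numbers $s^N_k$ now converge, and
$s^N_ku^N_k$ and $s^N_kv^N_k$ converge pointwise and boundedly. It follows that the
kernel $s^N_k\,u^N_k\otimes v^N_k$ converges in $L^2([0,1]^2)$. If
$\lim_Ns^N_k>0$, this is dominated convergence. Otherwise its norm $s^N_k$ tends to
$0$.

The sum of the terms with $k>n$ has $L^2\to L^2$ norm
$s^N_{n+1}\le\Lambda/\sqrt n$, uniformly in $N$. Hence $(w^N)$ is a Cauchy sequence
for this operator norm. Its limit is the operator with kernel $w$, because
$w^N\wsto w$.
\end{proof}

\end{document}
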